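\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pb}{\bar P}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large\bf Maximal CP-violation with any number of neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

\begin{abstract}
\noindent
We determine exactly how much CP-violation a given neutrino mass spectrum
can produce in vacuum oscillations, for any number of active and sterile
species. The maximum of
$|P(\nu_\alpha\to\nu_\beta)-P(\bar\nu_\alpha\to\bar\nu_\beta)|$ over all
mixing matrices is $1/\pi$ times the area of the smallest ellipse containing
the points $\exp(-im_j^2L/2E)$. A similar formula gives the maximal signal
over noise ratio. Unless a total asymmetry is possible, four mass eigenstates
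suffice to reach these maxima. The leading-order scaling laws of neutrino
factory studies become inequalities valid to all orders, with the best
possible constant. For short baselines and bounded active-sterile mixing we
give the exact maxima, and show that a third or further sterile neutrino
cannot raise them.
\end{abstract}
\newpage

\section{Introduction}

Neutrino masses and mixing are well established, while the amount of leptonic
CP-violation and the number of light neutrinos remain open questions. A
neutrino factory could address both~\cite{DG}.

Donini, Gavela, Hern\'andez and Rigolin~\cite{DGHR} studied the CP asymmetry
at such a machine with three and with four species. At leading order in a
small mass splitting, they found that its signal over noise ratio in vacuum
scales as $\sqrt E\,|\sin(\Delta m^2L/4E)|$, where $\Delta m^2$ is the large
splitting. For sample parameters in a 2+2 scheme, they found $\tau$
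appearance at short baselines to be by far the best channel. That scheme has
since been excluded~\cite{MSTV}. It is thus natural to ask how large the
signal can be for \emph{any} scheme and \emph{any} mixing matrix.

The partial answers known to us are the following.
\begin{itemize}
\item With three species the asymmetry is proportional to the Jarlskog
invariant, whose maximum is $1/(6\sqrt3)$~\cite{J}. It can be written as the
product of the areas of the unitarity triangle and of an ``oscillation
triangle''~\cite{tri}.
\item Bilenky, Giunti and Grimus~\cite{BGG} derived unitarity bounds for
four species when one frequency is resolved and the fast oscillations are
averaged. This is the closest earlier work.
\item With several resolved frequencies the asymmetry is a sum over many
correlated invariants~\cite{GX}. The 3+1 and 3+2 schemes have been explored
with approximate formulae and numerical studies~\cite{dGKK,Kar}. In 3+$N$
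schemes, appearance and disappearance amplitudes have been related frequency
by frequency~\cite{GZ}.
\end{itemize}
We know of no exact maximum for a general spectrum of four or more states.

In this work we obtain it. We find the lowest antineutrino probability
compatible with a given neutrino probability, and the largest values of three
measures of CP-violation. No parametrization of the mixing matrix is used,
and there is no expansion in angles or mass differences.

The mathematical tools are classical: minimal ellipsoids and their
duality~\cite{John}, and their relation to optimal statistical
designs~\cite{KW}. For one probability alone, the analogous problem is solved
by the smallest enclosing circle~\cite{BT}. What is new here is the solution
for the pair of CP-conjugate probabilities, and its consequences. Our
ellipses lie in the plane of the oscillation phases and are unrelated to
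those of bi-probability plots~\cite{MN}.

The paper is organized as follows. Section 2 derives the general result and
the scaling laws. Section 3 treats three families, including matter effects.
Section 4 deals with four or more species, and section 5 summarizes.

\section{General analysis of the CP asymmetry}

Consider $n\ge3$ neutrinos with unitary mixing matrix $U$, and two flavours
$\alpha\ne\beta$. Define
\be
w_j=U_{\beta j}U^*_{\alpha j},\qquad z_j=e^{-im_j^2L/2E},\qquad
\Delta_{jk}=\frac{(m_j^2-m_k^2)L}{4E}.
\ee
The vacuum probabilities of $\nu_\alpha\to\nu_\beta$ and
$\bar\nu_\alpha\to\bar\nu_\beta$ are
\be
P=|A|^2,\quad A=\sum_jw_jz_j,\qquad\quad
\Pb=|\bar A|^2,\quad \bar A=\sum_jw_j^*z_j .
\ee
We use three measures of CP-violation,
\be
D=|P-\Pb|,\qquad F=\frac{|P-\Pb|}{\sqrt{P+\Pb}},\qquad
Q=\big|\sqrt P-\sqrt{\Pb}\big|,
\ee
with $F=0$ if $P=\Pb=0$. They obey $Q\le F\le\sqrt2\,Q$ and $F\le1$. If $N$
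unoscillated events are expected for each beam polarity, $\sqrt N F$ is the
CP asymmetry divided by its statistical error under the CP-conserving
hypothesis.

The $w_j$ are the sides of a unitarity polygon. They satisfy
\be
\sum_jw_j=0,\qquad \sum_j|w_j|\le1,
\label{poly}
\ee
and there is no further restriction. To see this for $w\neq0$, take
$U_{\alpha j}=\sqrt{t_j|w_j|}$ and $U_{\beta j}=w_j/U_{\alpha j}$, with
$t_j>0$ and $\sum t_j|w_j|=1$. Both entries are set to zero when $w_j=0$. The
two rows are orthogonal and the first is normalized. The squared norm of the
second is $(\sum|w_j|)^2\le1$ for equal $t_j$. It diverges when the $t_j$ of
one non-zero side tends to zero, which is possible because at least two sides
are non-zero. Hence it equals one for some choice, and the rows extend to a
unitary matrix. The case $w=0$ is realized by $U=1$.

To accommodate experimental limits, let $R$ be a compact convex set of
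vectors $r$ with $r_j\ge0$, closed under lowering any component towards zero.
We call a polygon \emph{allowed} if $\sum w_j=0$ and
$(|w_1|,\dots,|w_n|)\in R$. Unitarity alone corresponds to
$R=\{\sum r_j\le1\}$.

\subsection{CP violation}

Identify complex numbers with real column vectors in the plane. An ellipse
with centre $c$ is a set $\rho(z)\le1$, where $\rho(z)=|G(z-c)|$ and $G$ is
an invertible real $2\times2$ matrix. Its semi-axes $a\ge b$ are the inverses
of the singular values of $G$. We call the ellipse \emph{admissible} if
\be
\sum_jr_j\,\rho(z_j)\le1\qquad\text{for all }r\in R .
\label{adm}
\ee
With unitarity alone, this just means that it contains all the $z_j$. Our
main result consists of three statements.

\begin{enumerate}
\item[\bf I.] Every allowed polygon and every admissible ellipse satisfy
\be
\frac{\sqrt P+\sqrt{\Pb}}{a}+\frac{\big|\sqrt P-\sqrt{\Pb}\big|}{b}\le2 .
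\label{main}
\ee
\item[\bf II.] These inequalities are complete. If $x\ge y\ge0$ obey
$(x+y)/a+(x-y)/b\le2$ for all admissible ellipses, then some allowed polygon
has $P=x^2$ and $\Pb\le y^2$.
\item[\bf III.] The maxima over allowed polygons are
\be
\begin{gathered}
D_{\max}=\inf\, ab,\qquad\quad Q_{\max}=\inf\frac{2ab}{a+b},\\
F_{\max}=\inf\Big(\frac{a^{-2/3}+b^{-2/3}}2\Big)^{-3/2},
\end{gathered}
\label{maxima}
\ee
where each infimum runs over admissible ellipses.
\end{enumerate}
In particular, with unitarity as the only constraint,
\be
\boxed{\ \max_U|P-\Pb|=\frac1\pi\times
\text{area of the smallest ellipse containing }z_1,\dots,z_n.\ }
\label{area}
\ee
The area is zero if there are fewer than three distinct points.

\subsubsection*{Derivation of I}

Both probabilities are encoded in the real $2\times2$ matrix
\be
T=\sum_jw_jz_j^{\sf T}.
\ee
In complex notation it acts as
$T\zeta=\sum_j w_j\,{\rm Re}(z_j^*\zeta)=\frac12(A\zeta^*+\bar A^*\zeta)$.
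Taking the extrema of the modulus over $|\zeta|=1$ gives its singular values,
\be
s_\pm=\tfrac12\big|\sqrt P\pm\sqrt{\Pb}\big| .
\label{sing}
\ee
Let $\|X\|_1$ denote the trace norm, the sum of the singular values. Since
the polygon closes, $TG^{\sf T}=\sum_jw_j[G(z_j-c)]^{\sf T}$. The triangle
inequality and eq.~(\ref{adm}) give
\be
\|TG^{\sf T}\|_1\le\sum_j|w_j|\,\rho(z_j)\le1 .
\label{chain}
\ee
For $2\times2$ matrices, $\|X\|_1^2=\tr X^{\sf T}X+2|\det X|$. Let $e_\pm$ be
orthonormal eigenvectors of $T^{\sf T}T$ with eigenvalues $s_\pm^2$. Then
\be
\|TG^{\sf T}\|_1^2=s_+^2|Ge_+|^2+s_-^2|Ge_-|^2+\frac{2s_+s_-}{ab}
\ge\Big(\frac{s_+}a+\frac{s_-}b\Big)^2,
\label{lower}
\ee
because $s_+\ge s_-$, $|Ge_+|^2\ge a^{-2}$ and
$|Ge_+|^2+|Ge_-|^2=a^{-2}+b^{-2}$. This proves eq.~(\ref{main}).

\subsubsection*{Derivation of II and III}

Both follow from one separation argument. Let $\mathcal X$ be a non-empty
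closed convex set of symmetric positive semidefinite $2\times2$ matrices,
invariant under conjugation by rotations. Suppose that no allowed polygon has
$T\in\mathcal X$. We claim that some admissible ellipse then satisfies
\be
\frac{s_+}a+\frac{s_-}b>1\qquad
\text{for all }X\in\mathcal X,
\label{sep}
\ee
where $s_+\ge s_-$ now denote the eigenvalues of $X$.

Let $w$ range over all vectors whose moduli lie in $R$, without imposing
closure. The pairs $(T,\sum_jw_j)$ form a compact convex set, disjoint from
$\mathcal X\times\{0\}$. A hyperplane separates the two sets strictly. There
are thus a matrix $G$, a vector $d$ and a number $t$ with
\be
\max_w\sum_jw_j\cdot(Gz_j-d)<t<\inf_{X\in\mathcal X}\tr(G^{\sf T}X).
\ee
The directions of the $w_j$ are free, so the left side equals
$\max_{r\in R}\sum_jr_j|Gz_j-d|\ge0$. Hence $t>0$, and we rescale to $t=1$.

Let $g_-\le g_+$ be the singular values of $G$. Choose orthonormal vectors
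$e,f$ with $|Ge|=g_-$ and $|Gf|=g_+$. Any $X\in\mathcal X$ can be rotated to
$s_+ee^{\sf T}+s_-ff^{\sf T}$, which is again in $\mathcal X$. Therefore
\be
1<s_+\,e\cdot Ge+s_-\,f\cdot Gf\le s_+g_-+s_-g_+ .
\ee
If $G$ is singular, increase both singular values slightly. This preserves
$s_+g_-+s_-g_+>1$ and $\max_r\sum r_j|Gz_j-d|<1$. The ellipse with matrix $G$
and centre $G^{-1}d$ is then admissible and satisfies eq.~(\ref{sep}).

For II, take $\mathcal X=\{s_++s_-=x,\ s_+-s_-\le y\}$. This set is convex,
since $s_++s_-$ is linear and $s_+-s_-$ is convex in $X$. It contains a
matrix with $s_\pm=(x\pm y)/2$, which by hypothesis violates
eq.~(\ref{sep}) for every admissible ellipse. So some allowed polygon has
$T\in\mathcal X$. By eq.~(\ref{sing}), its larger probability is $x^2$ and
its smaller one is at most $y^2$. Replacing $w$ by $w^*$ exchanges the two if
necessary.

For III, introduce the power means $M_p(u,v)=[(u^p+v^p)/2]^{1/p}$, with
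$M_0=\sqrt{uv}$ and $M_{-\infty}=\min(u,v)$. Eq.~(\ref{sing}) gives
\be
\sqrt D=2M_0(s_+,s_-),\qquad F=2M_{-2}(s_+,s_-),\qquad
Q=2M_{-\infty}(s_+,s_-).
\ee
These means are concave, symmetric and non-decreasing. On the triangle
$s_\pm\ge0$, $s_+/a+s_-/b\le1$, the maximum of $2M_p$ is reached on the
hypotenuse, at $s_+/s_-=(a/b)^{1/(1-p)}\ge1$. Its value is $M_{p'}(a,b)$ with
$p'=p/(1-p)$, that is $p'=0,-\frac23,-1$ in the three cases. Together with I,
this proves ``$\le$'' in eq.~(\ref{maxima}).

Conversely, let $m$ exceed the maximum of $M_p$ over allowed polygons, and
take $\mathcal X=\{M_p(s_+,s_-)\ge m\}$. As a function of $s_++s_-$ and
$s_+-s_-$, the mean $M_p$ is concave, and non-increasing in the second
variable. Hence $\mathcal X$ is convex. Eq.~(\ref{sep}) provides an
admissible ellipse with $M_{p'}(a,b)<2m$. Letting $m$ decrease to the maximum
completes the proof.

\subsubsection*{The optimal mixing matrix}

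Eq.~(\ref{area}) has a constructive form. Assume at least three distinct
$z_j$. For weights $\lambda_j\ge0$ with $\sum\lambda_j=1$, let
$c=\sum\lambda_jz_j$ and $C=\sum\lambda_j(z_j-c)(z_j-c)^{\sf T}$. The
triangle $z_iz_jz_k$ has area $2|\Pi_{ijk}|$, where
\be
\Pi_{ijk}=\sin\Delta_{ij}\sin\Delta_{jk}\sin\Delta_{ki}.
\ee
The Cauchy--Binet formula, applied to the three-component vectors
$\sqrt{\lambda_j}\,(1,z_j)$, gives
$\det C=16\sum_{i<j<k}\lambda_i\lambda_j\lambda_k\Pi_{ijk}^2$.

Following~\cite{KW}, choose $\lambda$ to maximize $\det C$. Moving a fraction
$h$ of the weight to $z_j$ changes $\log\det C$ by
$h[(z_j-c)^{\sf T}C^{-1}(z_j-c)-2]+O(h^2)$. The bracket is thus never
positive. Its $\lambda$-average is zero, so it vanishes whenever
$\lambda_j>0$. Consequently $G=(2C)^{-1/2}$ defines an ellipse that contains
all the points and has $ab=2\sqrt{\det C}$.

The polygon $w_j=\lambda_jG(z_j-c)$ closes, has $|w_j|=\lambda_j$, and gives
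$T=GC$. Then $D=4\det T=ab$, so both the polygon and the ellipse are optimal:
\be
D_{\max}=8\,\max_\lambda\Big(\sum_{i<j<k}\lambda_i\lambda_j\lambda_k\,
\Pi_{ijk}^2\Big)^{1/2},\qquad
|U_{\alpha j}|^2=|U_{\beta j}|^2=\lambda_j .
\label{design}
\ee

\subsection{Scaling laws for CP-observables}

A useful limit of I is that of a long thin ellipse. For any unit vector $e$
we have $s_-\le|Te|$. Hence, for any real $x_0$,
\be
Q\le2\sum_j|w_j|\,|e\cdot z_j-x_0| .
\label{strip}
\ee
In particular, $Q$ is at most the width of any strip containing the $z_j$.

Suppose that the squared masses, however many, lie in two intervals of length
$\delta m^2$ whose centres are $\Delta m^2$ apart. This covers the
three-family, 2+2 and 3+1 spectra. Put $\eta=\delta m^2L/4E$ and
$\Delta=\Delta m^2L/4E$. Then, for $\eta\le\pi/2$,
\be
F\le2\sqrt2\,\sin\eta\,\max\big(|\sin\Delta|,\ \sin\eta\big).
\label{scaling}
\ee
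Indeed, after a common rotation, the real part of each $z_j$ is $\cos\varphi$
for some $\varphi\in[\Delta-\eta,\Delta+\eta]$. If $|\sin\Delta|\ge\sin\eta$,
the cosine is monotonic on this interval and spans a width
$2\sin\eta\,|\sin\Delta|$. Otherwise we may assume $0\le\Delta<\eta$, and the
width is $1-\cos(\Delta+\eta)\le2\sin^2\eta$. Eq.~(\ref{scaling}) follows
from $F\le\sqrt2\,Q$.

The constant $2\sqrt2$ cannot be lowered. Take three states with
$z_0=e^{-i\Delta}$ and $z_\pm=e^{i(\Delta\pm\eta)}$, and set
\be
w_0=ir,\qquad w_\pm=\tfrac12(\pm\kappa-ir),\qquad \kappa=\sqrt{1-2r},
\label{example}
\ee
with $0<r<\frac12$. This polygon satisfies eq.~(\ref{poly}). The two
amplitudes are $ie^{i\Delta}[\kappa\sin\eta\pm r(e^{-2i\Delta}-\cos\eta)]$,
so that
\be
F=\frac{4\kappa r\sin\eta\,|\cos2\Delta-\cos\eta|}
{\sqrt{2\kappa^2\sin^2\eta+2r^2|e^{-2i\Delta}-\cos\eta|^2}},\qquad
\lim_{\eta\to0}\frac F\eta=2\sqrt2\,\kappa\,|\sin\Delta| .
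\label{limit}
\ee
Here $\kappa$ is as close to one as we wish. Notice that the same mixing
matrix works at all energies.

For $N\propto E^3/L^2$ and small $\eta$, eq.~(\ref{scaling}) says that
$\sqrt NF$ is bounded by a definite multiple of
$\delta m^2\sqrt E\,|\sin\Delta|$. The vacuum scaling law of~\cite{DGHR} is
therefore the optimal envelope for all spectra of this
type.\footnote{The four-species law is printed in~\cite{DGHR} with the
atmospheric splitting inside the sine. The probabilities and the discussion
given there show that the large splitting is meant.}

Consider now a broad beam, with $dN=\mathcal N(E)\,dE/L^2$ unoscillated
events per polarity. Let $k_i=\int_iP\,dN$ and $\bar k_i=\int_i\Pb\,dN$ be
the expected counts in bin $i$. The Cauchy--Schwarz inequality gives, for any
binning,
\be
\chi^2\equiv\sum_i\frac{(k_i-\bar k_i)^2}{k_i+\bar k_i}
\le\int F^2\,dN\le\frac{(\delta m^2)^2}{2}\int\frac{\mathcal N(E)}{E^2}\,dE .
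\label{ceiling}
\ee
The last step uses $F\le2\sqrt2\,\eta$, which also holds for $\eta>\pi/2$
because $F\le1$. This ceiling does not depend on the baseline, the angles,
the phases or the number of states. CP-symmetric backgrounds only lower
$\chi^2$.

As an illustration, take the rate of~\cite{DGHR}, $10^7$ events per ton at
1~km for $E_\mu=20$ GeV, for each polarity. Take also their 1 kton detector
and $\delta m^2=2.8\times10^{-3}$ eV$^2$. The $\nu_\mu$ event spectrum is
proportional to $x^3(3-2x)$, with $x=E/E_\mu$, and has
$\langle x^{-2}\rangle=50/21$. For a detection efficiency $\epsilon$, the
ceiling on $\sqrt{\chi^2}$ is then about
$77\sqrt{\epsilon E_\mu/20\,{\rm GeV}}$. This is about 72 for $\epsilon=0.35$
and $E_\mu=50$ GeV, to be compared with their best $\tau$ signal of over 60
standard deviations. The error conventions need not coincide, so the
comparison is only indicative.

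\section{Three-family analysis}

\subsection{CP violation}

For $n=3$ the maximum in eq.~(\ref{design}) is at $\lambda_j=1/3$, and
\be
D_{\max}=\frac8{3\sqrt3}\,|\Pi_{123}| .
\label{three}
\ee
This is the familiar $16|J\,\Pi_{123}|$ at $|J|=1/(6\sqrt3)$, and serves as a
check. The maximal Jarlskog invariant thus reflects the ratio
$4\pi/(3\sqrt3)$ between the areas of the smallest circumscribed ellipse and
of its triangle.

A second check comes from the fact that I--III never use $|z_j|=1$. Suppose
that a degenerate group of states is averaged out with respect to the others.
It adds the same term to $P$ and $\Pb$, so $D$ is obtained by setting its
$z_j$ to zero. The points $z_1,z_2,0$ span a triangle of area
$\frac12|\sin2\Delta_{21}|$. Hence
$D_{\max}=\frac2{3\sqrt3}|\sin2\Delta_{21}|$, which is the absolute maximum
found in~\cite{BGG}.

\subsection{Matter effects}

In matter one must separate the effect of the phases from the asymmetry
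induced by the medium. At constant density, $U\to U^*$ conjugates the
Hamiltonian. Inequality I then applies, for any $n$, to the pair $P(U)$,
$P(U^*)$, with $z_j$ built from the eigenvalues in matter.

For three families, the ceiling (\ref{ceiling}) survives in an
\emph{arbitrary} density profile. Let $\eta=|\Delta_{21}|\le\pi/2$. Let $P$
and $P'$ be the probabilities in one channel and one profile, for two mixing
matrices with the same moduli in the third column. For instance, the matrices
may differ only in the phase $\delta$. Then
\be
\big|\sqrt P-\sqrt{P'}\big|\le2\sin\eta .
\label{matter}
\ee

To prove this, shift the squared masses so that $m_1^2+m_2^2=0$. Split the
Hamiltonian as $\mathcal H_0(x)+\mathcal H_1$, where
\be
\mathcal H_0(x)=\frac{m_3^2}{2E}|\nu_3\rangle\langle\nu_3|+V(x),\qquad
\|\mathcal H_1\|\,L=\eta .
\ee
The potential $V(x)$ is flavour-diagonal, so the phases of the third column
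can be removed from $\mathcal H_0$ by rephasing the flavours. The probability
$P_0$ generated by $\mathcal H_0$ is thus the same for both matrices.

Write the evolution operator as $S_0W$, with $S_0$ generated by
$\mathcal H_0$. For a unit vector $\psi$, the vector $W\psi$ moves on the
unit sphere with speed at most $\|\mathcal H_1\|$. This is the usual quantum
speed limit argument~\cite{MT}. It gives
${\rm Re}\langle\psi|W\psi\rangle\ge\cos\eta$, and so
$\|W\psi-\cos\eta\,\psi\|\le\sin\eta$. Therefore
$|\sqrt P-\cos\eta\sqrt{P_0}|\le\sin\eta$, and likewise for $P'$. This proves
eq.~(\ref{matter}).

It follows that eq.~(\ref{ceiling}), with $\delta m^2=\Delta m^2_{21}$ and
$\Pb$ replaced by $P'$, limits the separation of any two values of $\delta$
in a given channel. No arrangement of matter can evade it. The vacuum
example (\ref{example}) at $\Delta=\pi/2$ shows that the coefficient 2 in
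eq.~(\ref{matter}) is the best one independent of the mixing. At high
energies the genuinely CP-odd signal falls well below this ceiling, as shown
by Lipari~\cite{Lip}.

\section{Four or more neutrino species}

\subsection{How many states are needed}

Let unitarity be the only constraint, and assume at least three distinct
$z_j$. For each of $D$, $F$ and $Q$ the following alternative holds.
\emph{Either $P=1$, $\Pb=0$ is attainable, or the maximum is reached by a
mixing matrix in which $\nu_\alpha$ and $\nu_\beta$ together involve at most
four mass eigenstates.}

To see this, write $\rho(z)=|Gz-d|$ and allow $G$ to be singular, so that
strips are included. The pairs $(G,d)$ with all $\rho(z_j)\le1$ form a
compact set, since three points on a circle are not collinear. The infimum in
eq.~(\ref{maxima}) is therefore attained, at some $G\ne0$.

An optimal polygon must have $s_+/a+s_-/b=1$ for this $G$. Otherwise,
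rescaling $s_\pm$ upwards would exceed the maximum of $2M_p$ under that
constraint. Eqs.~(\ref{chain}) and (\ref{lower}) are then equalities. The
perimeter is thus one, and $w_j\ne0$ only where $\rho(z_j)=1$.

On the unit circle, $\rho^2-1$ is a trigonometric polynomial of degree at
most two. If it vanishes identically, the ellipse is the unit circle. The
maximum is then one, which requires $\{P,\Pb\}=\{1,0\}$. If not, it has at
most four zeros. Merging sides with equal $z_j$ leaves an optimal polygon
with at most four sides, realized by
$|U_{\alpha j}|^2=|U_{\beta j}|^2=|w_j|$. This proves the claim.

For the same reason, when $n=4$ or $D_{\max}<1$, four weights suffice in
eq.~(\ref{design}). Four weights obey
$\sum_{i<j<k}\lambda_i\lambda_j\lambda_k\le1/16$, whence
\be
\frac8{3\sqrt3}\max_{ijk}|\Pi_{ijk}|\ \le\ D_{\max}\ \le\
2\max_{ijk}|\Pi_{ijk}| .
\ee
In these cases the extra states improve on the best triple by at most a
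factor $3\sqrt3/4\simeq1.30$. This factor is reached when the $z_j$ form a
square.

Extra states cannot make CP-violation develop faster either. Let
$\Delta=(m^2_{\max}-m^2_{\min})L/4E$, with $0<\Delta\le2\pi/3$. For any $n$,
\be
D\le\frac8{3\sqrt3}\,\sin^2\frac\Delta2\,\sin\Delta ,
\label{speed}
\ee
and by eq.~(\ref{three}) three equally spaced squared masses attain this
value. For the proof, place the $z_j$ on the arc $|\arg z|\le\Delta$. Take
the ellipse centred at $(1+2\cos\Delta)/3$, with horizontal semi-axis
$\frac23(1-\cos\Delta)$ and vertical semi-axis $\frac2{\sqrt3}\sin\Delta$. On
the unit circle, $\rho^2$ is a quadratic function of $x={\rm Re}\,z$. It is
convex for $\Delta\le2\pi/3$, and equals one at $x=\cos\Delta$ and $x=1$. The
ellipse therefore contains the arc, and the product of its semi-axes is the
right side of eq.~(\ref{speed}).

\subsection{CP violation with one sterile neutrino}

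In eq.~(\ref{strip}) choose $e$ along the bisector of $z_1$ and $z_4$, and
$x_0=e\cdot z_1$. Then $|e\cdot z_j-x_0|=2|\sin\Delta_{j1}\sin\Delta_{j4}|$,
which gives in the 3+1 scheme
\be
\frac F{4\sqrt2}\le|U_{\alpha3}U_{\beta3}|\,|\sin\Delta_{31}\sin\Delta_{34}|
+|U_{\alpha2}U_{\beta2}|\,|\sin\Delta_{21}\sin\Delta_{24}| .
\label{31}
\ee
This holds to all orders, and the sterile mixing $U_{\alpha4}$,
$U_{\beta4}$ does not appear.

The bound is approached when $\Delta_{21}=0$, $w_4/w_3$ is imaginary, and
$|w_3\Delta_{31}|\ll|w_4\sin\Delta_{41}|$ with $|\Delta_{31}|\ll1$. Up to
common phases, the amplitudes are then
$2|w_3|\Delta_{31}\pm2i|w_4|\sin\Delta_{41}\,e^{-i\Delta_{41}}$, as in the
leading-order formulae of~\cite{dGKK}. They give
$F\simeq4\sqrt2\,|w_3\Delta_{31}\sin\Delta_{41}|$.

For $\sin^2\theta_{13}\simeq0.022$, $\theta_{23}\simeq45^\circ$ and small
sterile mixing, $|w_3|$ is about $0.49$ in the $\mu\tau$ channel. It is about
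$0.10$ in the $e\mu$ and $e\tau$ channels. The preference for $\tau$
appearance found in~\cite{DGHR} thus carries over to the attainable ceilings
of the 3+1 scheme. Moreover, the $\mu\tau$ channel can come within a few per
cent of the universal bound (\ref{scaling}).

\subsection{CP violation with several sterile neutrinos}

With two or more distinct heavy masses, CP-violation no longer needs the
atmospheric splitting~\cite{Kar}. It is limited by the smallness of the
active-sterile mixing. Work in the short-baseline limit $z_1=z_2=z_3=1$, and
impose
\be
\sum_{j>3}|U_{\alpha j}|^2\le\epsilon_\alpha,\qquad
\sum_{j>3}|U_{\beta j}|^2\le\epsilon_\beta,\qquad
r\equiv\sqrt{\epsilon_\alpha\epsilon_\beta}>0,
\ee
with $\epsilon_\alpha+\epsilon_\beta\le1$. Merge the three light sides into
$w_0=-\sum_{j>3}w_j$.

The possible polygons are exactly those with $\sum_{j>3}|w_j|\le r$.
Necessity is the Cauchy--Schwarz inequality. For sufficiency, take
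$U_{\alpha j}=\sqrt{|w_j|\epsilon_\alpha/r}$ and
$U_{\beta j}=w_j/U_{\alpha j}$ for the non-zero heavy sides. The heavy parts
of the rows have squared norms $p\le\epsilon_\alpha$ and
$q\le\epsilon_\beta$. The light parts must have squared norms $1-p$ and
$1-q$, and scalar product $w_0$. Such vectors exist because
$|w_0|^2\le pq\le(1-p)(1-q)$.

We may thus apply I--III with $R=\{r_0\le r,\ \sum_{j>3}r_j\le r\}$. An
ellipse is admissible if $r[\rho(1)+\max_{j>3}\rho(z_j)]\le1$. By the
triangle inequality, it stays admissible when its centre is moved to $z=1$.
Hence \emph{the exact maxima are given by eq.~(\ref{maxima}) with
$(a,b)\to(ra,rb)$, the infimum being over ellipses centred at $z=1$ that
contain the heavy $z_j$.}

The maxima over all heavy spectra are collected in Table~\ref{tab}. They hold
for any number of sterile states, and two states attain them.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.9}
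\begin{tabular}{||c|c|c|c|c||}
\hline\hline
 & Maximum & $\sin^2\theta$ & $\tan(\varphi/2)$ & $\tan\xi$\\
\hline\hline
$D$ & $\dfrac{3\sqrt3}2\,\epsilon_\alpha\epsilon_\beta
\simeq2.598\,\epsilon_\alpha\epsilon_\beta$ & $1/3$ & $\sqrt3$ & $1$\\
\hline
$F$ & $\dfrac{2\sqrt2\,t^3}{(1+t)^2}\sqrt{\epsilon_\alpha\epsilon_\beta}
\simeq1.567\sqrt{\epsilon_\alpha\epsilon_\beta}$ & $t^{-3}$ & $t$ & $\sqrt t$\\
\hline
$Q$ & $\dfrac8{3\sqrt3}\sqrt{\epsilon_\alpha\epsilon_\beta}
\simeq1.540\sqrt{\epsilon_\alpha\epsilon_\beta}$ & $1/4$ & $\sqrt2$ & $\sqrt2$\\
\hline\hline
\end{tabular}
\caption{\it Exact short-baseline maxima over all masses and mixings in 3+$N$
schemes with $N\ge2$. Here $t\simeq1.5214$ is the real root of $t^3=t+2$. The
last three columns specify the optimal ellipse and the optimal 3+2 model.}
\label{tab}
\end{table}

For the upper bounds, take the ellipse centred at $1$ with horizontal
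semi-axis $a=1/(\sin\theta\cos\theta)$ and vertical semi-axis
$b=1/\cos\theta$. At $z=e^{i\varphi}$, with $u=1-\cos\varphi$,
\be
\rho^2=u^2\sin^2\theta\cos^2\theta+(2u-u^2)\cos^2\theta
=1-(1-u\cos^2\theta)^2\le1 .
\ee
It therefore contains the whole unit circle. Eq.~(\ref{maxima}) gives
\be
D\le\frac{r^2}{\sin\theta\cos^2\theta},\quad
F\le\frac{2\sqrt2\,r}{\cos\theta\,(1+\sin^{2/3}\theta)^{3/2}},\quad
Q\le\frac{2r}{\cos\theta\,(1+\sin\theta)} .
\ee
The listed values of $\theta$ yield the listed maxima. For $F$ one uses
$t^3-1=t+1$.

To attain them, take $z_{4,5}=e^{\pm i\varphi}$ and
$w_{4,5}=\frac r2(-\cos\xi\pm i\sin\xi)$. Then
\be
T=r\,{\rm diag}\big((1-\cos\varphi)\cos\xi,\ \sin\varphi\sin\xi\big).
\ee
The listed $\varphi$ and $\xi$ give the tabulated values of $D$ and $Q$
directly. For $F$ they give $4\sqrt2\,r\,t^2/[(1+t)(1+t^2)]$, which equals
the tabulated value because $t(1+t^2)=2(1+t)$.

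It is instructive to compare this with a term-by-term estimate. The standard
expansion reads
$D=16\,|\sum_{3<j<k}{\rm Im}(w_jw_k^*)\,\Pi_{1jk}|$. Using
$|\Pi_{1jk}|\le3\sqrt3/8$ in each term gives
$D\le3\sqrt3\,(1-1/N)\,\epsilon_\alpha\epsilon_\beta$ for $N$ sterile states.
That estimate is exact for $N=2$ and nearly doubles as $N$ grows. The true
maximum does not grow at all.

Finally, let the light squared masses span an interval $\delta m^2$. With a
suitable common phase, each light $z_j$ lies within $\eta=\delta m^2L/4E$ of
$1$. Each amplitude then changes by at most $\eta$, and the bound on $Q$
increases by at most $2\eta$.

\section{Summary}

For any number of neutrinos and any mass spectrum, the largest CP-violation
in a vacuum appearance channel is fixed by the ellipses that enclose the
oscillation phases. Eq.~(\ref{main}) is a complete set of inequalities for
it, and eq.~(\ref{maxima}) gives the exact maxima of the probability
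difference and of the signal over noise ratio. The maximal Jarlskog invariant
and the absolute four-species bound of~\cite{BGG} are the cases of three
points. Unless a total asymmetry is possible, four mass eigenstates reach the
optimum.

For spectra with two clusters, the vacuum scaling law of~\cite{DGHR} becomes
an all-order inequality with the optimal constant $2\sqrt2$. It implies a
ceiling on the statistical significance that is independent of the baseline.
For three families this ceiling holds in any matter profile. With one sterile
neutrino, $\tau$ appearance has the highest ceiling at short baselines. With
several, the sharp short-baseline bound is
$|P-\Pb|\le\frac{3\sqrt3}2\,\epsilon_\alpha\epsilon_\beta$, whatever their
number and masses.

The exact maxima refer to one channel at fixed $L/E$. For a broad beam our
formulae are upper bounds, which we have shown to be sharp only in the
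hierarchical limit of eq.~(\ref{limit}). Systematic errors and the asymmetry
induced by matter itself have not been treated.

\end{document}
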